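\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lecp}{\le_{\mathrm{cp}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}

\begin{document}
\title[Dilations of mixing CP-maps]{Dilations of Mixing CP-maps Commuting According to an Arbitrary Graph}
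\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Vernik, every graph $G$ with a cycle admits CP-maps which commute according to $G$ and have no $*$-endomorphic dilation commuting according to $G$. We show that this obstruction disappears, for every graph and on every von Neumann algebra, when the maps are unital and sufficiently mixing. It is enough, for instance, that they lie between $1-\eps$ and $1+\eps$ times an invariant state in the completely positive order. For the general form of our mixing condition, the threshold for $\eps$ lies between $1/(3\sqrt d)$ and $2/\sqrt d$, where $d$ is the clique number of $G$. On $\cB(H)$ the dilation can be taken to act on some $\cB(K)$, so the associated subproduct system embeds in a product system even when $G$ has triangles. This rests on a general result: a unital dilation on an atomic algebra can always be replaced by one on a type I factor. It follows that any finitely many commuting primitive CP-maps on a matrix algebra have a simultaneous dilation once they are raised to high enough powers, and that a multi-parameter Markov semigroup on a finite dimensional algebra with a faithful invariant state can be dilated at late times.
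\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}

Two commuting contractions have a commuting unitary dilation \cite{Ando}, and three need not have one \cite{Parrott}. Op\v{e}la \cite{Opela} explained the difference in terms of graphs. A tuple indexed by the vertices of a finite graph $G$ \emph{commutes according to $G$} if the members indexed by adjacent vertices commute. Op\v{e}la proved that all such tuples of contractions have unitary dilations with the same relations precisely when $G$ is acyclic.

The classical theory has a second half, which is positive. By Brehmer's theorem \cite{Brehmer}, any number of commuting contractions have a unitary dilation if $\sum\norm{T_i}^2\le1$, and Li \cite{Li} extended the underlying theory of regular dilations to all graphs. The obstruction found by Parrott can thus always be removed by damping the operators.

We are concerned with the corresponding theory for \emph{CP-maps}, that is, normal, contractive, completely positive maps on a von Neumann algebra $\cM$. Here one looks for an \emph{E-dilation}, which consists of $*$-endomorphisms of a larger algebra having $\cM$ as a corner. One CP-map always has such a dilation \cite{Bhat96,BhatSkeide,MuhlySolel}, and so do two commuting ones \cite{Bhat98,Solel}. Three need not \cite{ShalitSolel}, even if they are unital \cite{ShalitSkeide11,ShalitSkeide}. The counterpart of Op\v{e}la's result is the following.

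\begin{theorem}[Vernik \cite{Vernik}]
Every tuple of CP-maps commuting according to $G$ has an E-dilation commuting according to $G$ if and only if $G$ is acyclic.
\end{theorem}

The positive half does not carry over in the obvious way. Shalit and Solel \cite{ShalitSolel} found three commuting CP-maps which have no E-dilation however much they are scaled down. Besides, the maps of interest in quantum dynamics are unital, and scaling destroys unitality. The existence theorems for three or more pairwise commuting maps in \cite{ShalitSkeide} rely on additional algebraic structure, such as a coherent form of strong commutativity. This leaves a basic question.

\begin{question*}
Is there a quantitative condition on unital CP-maps which guarantees an E-dilation, whatever the graph and the algebra may be?
\end{question*}

We show that there is one, and that it is mixing which plays the part of damping. Write $\psi\lecp\chi$ if $\chi-\psi$ is completely positive.

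\begin{definition}\label{def:mixing}
Let $0\le\eps\le1$. A tuple $\{\varphi_v\}$ of unital CP-maps on $\cM$ is \emph{$\eps$-mixing} if there is a normal conditional expectation $\E$ of $\cM$ onto a unital von Neumann subalgebra $\cN$ such that every $\varphi_v$ commutes with $\E$, is multiplicative on $\cN$, and satisfies
\[
(1-\eps)\,\varphi_v\circ\E\ \lecp\ \varphi_v\ \lecp\ (1+\eps)\,\varphi_v\circ\E .
\]
\end{definition}

The basic case is $\E=\omega(\cdot)1$, where $\omega$ is an invariant normal state. The condition then reads $(1-\eps)\E\lecp\varphi_v\lecp(1+\eps)\E$. Inequalities of this form are used to define mixing times of quantum Markov semigroups in \cite{GJLL}. Recall that the \emph{clique number} of $G$ is the largest size of a set of pairwise adjacent vertices.

\begin{theorem}\label{thm:main}
Let $G$ be a finite graph with clique number $d$.
\begin{enumerate}
\item If $\eps\le 1/(3\sqrt d)$, then every $\eps$-mixing tuple commuting according to $G$, on any von Neumann algebra $\cM$, has an E-dilation by unital endomorphisms commuting according to $G$.
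\item If in addition $\cM=\cB(H)$, then the dilation can be chosen to act on $\cB(K)$ for a Hilbert space $K\supseteq H$, and the Arveson--Stinespring subproduct system of the tuple embeds in a product system.
\item If $2/\sqrt d<\eps\le1$, then some $\eps$-mixing tuple of stochastic matrices commutes according to $G$ and has no E-dilation commuting according to $G$.
\end{enumerate}
\end{theorem}

So cycles decide whether an obstruction exists, while the clique number decides, up to a factor of $6$, how much mixing removes it. Neither the number of vertices nor the algebra enters the bound.

In finite dimensions, mixing comes with the passage of time, and we obtain results which have no smallness hypothesis:
\begin{itemize}
\item In a Markov semigroup over $\N^m$ with a faithful invariant state, any $d$ members whose indices have large enough coordinates have a commuting E-dilation (Theorem \ref{thm:late}).
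\item If primitive CP-maps on $M_n(\C)$, unital or not, commute according to a connected graph, then all their high powers have an E-dilation on some $\cB(K)$ (Theorem \ref{thm:primitive}).
\item Any finitely many commuting continuous Markov semigroups with a common faithful invariant state have a continuous joint dilation once enough depolarizing noise is added to their generators (Theorem \ref{thm:continuous}).
\end{itemize}
These are similar in spirit to Watrous's theorem \cite{Watrous} that a single unital quantum channel near the depolarizing channel is a mixture of automorphisms, although the problem and the methods are different.

\subsection{Subproduct systems}

The usual route to a dilation, taken in \cite{Solel,Shalit,Vernik}, has two steps. The subproduct system which \cite{ShalitSolel} attaches to the semigroup is first embedded in a product system, and a representation of the product system is then dilated to an isometric one. Vernik carried out the first step for graphs without triangles, and the second for acyclic graphs. At a triangle, the unitaries which exchange neighboring tensor factors have to satisfy a Yang--Baxter equation, and there may be no solution compatible with the given maps.

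We proceed in the opposite order. We first build a dilation directly, and afterwards manufacture a product system from it. The second step is not a formality. Shalit and Skeide \cite{ShalitSkeide} showed that a dilation yields in general only a superproduct system, and they asked whether a Markov semigroup with a dilation must have a full one. For $\cB(H)$, a full dilation is one acting on a type I factor. Theorem \ref{thm:factor} gives a positive answer for semigroups on $\cB(H)$ whenever the given dilation acts on an atomic algebra. It makes no use of mixing.

\subsection{Overview of the paper}

Section \ref{sec:prelim} collects the preliminaries. In Section \ref{sec:flows} we introduce orthogonal flows. These are families of representations of $\cM$, one for each word, which are built by repeated use of Stinespring's theorem. At each step a partially defined operator matrix is completed by zeros, and mixing guarantees that the completion is completely positive. The rule is invariant under translations, and this produces the endomorphisms.

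Section \ref{sec:embedding} passes from atomic algebras to type I factors. The fibers of the product system are symmetric Fock spaces over segments in the group generated by the semigroup. The product maps are constructed, and shown to be associative, in the appendix.

In Section \ref{sec:main} we prove Theorem \ref{thm:main} and its finite dimensional consequences. We close with counterexamples, built from a Latin square, which show that the hypotheses of Theorems \ref{thm:late} and \ref{thm:primitive} are needed.

\section{Preliminaries}\label{sec:prelim}

Inner products are linear in the second variable, and $0\in\N$.

\subsection{The semigroup of a graph}

Let $G$ be a finite graph with clique number $d$. Let $\cS=\cS(G)$ be the monoid generated by the vertices of $G$, subject to the relations that adjacent vertices commute, and let $\Gamma$ be the group with the same presentation. We write $e$ for the unit and $|s|$ for the length of $s\in\cS$. We use the following standard facts \cite{CrispLaca}. The monoid $\cS$ embeds in $\Gamma$. The relation
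\[
x\le y\iff x^{-1}y\in\cS
\]
is a left invariant partial order on $\Gamma$. Two elements $x,y\in\cS$ with a common upper bound have a least one, denoted $x\vee y$.

\begin{lemma}\label{lem:count}
For $y\in\cS$ and $0\le t<1$ we have $\sum_{z\in\cS,\,z<y}t^{|y|-|z|}\le(1-t)^{-d}-1$.
\end{lemma}

\begin{proof}
Write $y=v_1\cdots v_n$ as a product of vertices. Give $\{1,\dots,n\}$ the partial order generated by the relations $i\prec k$, where $i<k$ and the vertices $v_i,v_k$ are equal or not adjacent. The ways of writing $y$ correspond to the linear extensions of $\prec$. Hence every $z\le y$ in $\cS$ is the product of the letters in a down-set of $\prec$, and the down-set determines $z$. The letters in an antichain form a clique. By Dilworth's theorem, $\{1,\dots,n\}$ is therefore a disjoint union of at most $d$ chains. A down-set is determined by the number of elements that it omits from each chain, and these numbers add up to $|y|-|z|$.
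\end{proof}

\subsection{CP-semigroups and their dilations}

A tuple of CP-maps commuting according to $G$ is the same thing as a \emph{CP-semigroup} $\varphi=\{\varphi_s\}_{s\in\cS}$, where $\varphi_e=\id$ and $\varphi_{st}=\varphi_s\varphi_t$. It is a \emph{Markov semigroup} if the maps are unital. For $x\le y$ we put $\varphi_{x,y}=\varphi_{x^{-1}y}$, so that $\varphi_{x,y}\varphi_{y,z}=\varphi_{x,z}$.

\begin{definition}
An \emph{E-dilation} of $\varphi$ is a triple $(p,\cR,\theta)$, where $\theta=\{\theta_s\}_{s\in\cS}$ is a semigroup of normal $*$-endomorphisms of a von Neumann algebra $\cR$, and $p\in\cR$ is a projection with $p\cR p=\cM$, such that
\begin{equation}\label{eq:dil}
p\theta_s(a)p=\varphi_s(pap)\qquad(a\in\cR,\ s\in\cS).
\end{equation}
It is an \emph{E$_0$-dilation} if every $\theta_s$ is unital.
\end{definition}

\begin{remark}\label{rem:markov}
For a Markov semigroup it suffices to check \eqref{eq:dil} for $a\in\cM$. Indeed, the case $a=p$ gives $\theta_s(p)\ge p$, and so $p\theta_s(a)p=p\theta_s(pap)p$ for all $a\in\cR$.
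\end{remark}

\subsection{Product systems}

We need only product systems of Hilbert spaces. Such a system is a family $\{F_s\}_{s\in\cS}$ with $F_e=\C$, together with associative unitaries $F_s\otimes F_t\to F_{st}$, which we treat as identifications. We say that $F$ \emph{carries} a CP-semigroup $\varphi$ on $\cB(H)$ if there are operators $W_s:H\to F_s\otimes H$ with $W_e=I$ and
\begin{equation}\label{eq:carry}
W_{st}=(I\otimes W_t)W_s,\qquad \varphi_s(a)=W_s^*(I\otimes a)W_s .
\end{equation}
In that case let $X_s\subseteq F_s$ be the smallest closed subspace with $W_sH\subseteq X_s\otimes H$. It is the multiplicity space of the minimal Stinespring representation of $\varphi_s$, and $X_{st}\subseteq X_s\otimes X_t$. These spaces form the Arveson--Stinespring subproduct system of $\varphi$ \cite{ShalitSolel}, which is thereby embedded in $F$.

\subsection{Mixing tuples}

\begin{lemma}\label{lem:decay}
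If $\{\varphi_v\}$ is $\eps$-mixing and $f_s=\varphi_s-\varphi_s\E$, then the maps $\eps^{|s|}\varphi_s\E\pm f_s$ are completely positive for all $s\ne e$.
\end{lemma}

\begin{proof}
For $|s|=1$ this is the definition. Since $\E$ is an idempotent commuting with all the $\varphi_s$, we have
\[
(\eps^{|s|}\varphi_s\E\pm f_s)(\eps\varphi_v\E+f_v)=\eps^{|s|+1}\varphi_{sv}\E\pm f_{sv},
\]
and the lemma follows by induction.
\end{proof}

In finite dimensions the mixing condition follows from a norm estimate. The next lemma is a variant of the comparisons used in \cite{GJLL}.

\begin{lemma}\label{lem:dominate}
Let $\E$ be a faithful conditional expectation of a finite dimensional algebra $\cM$ onto $\cN$. There is a constant $C$ with the following property. If $\alpha$ is an automorphism of $\cN$, and $f:\cM\to\cM$ is a $*$-preserving linear map with $f(an)=f(a)\alpha(n)$ for $a\in\cM$ and $n\in\cN$, then the maps $C\norm f\,\alpha\E\pm f$ are completely positive.
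\end{lemma}

\begin{proof}
Let $\cM\subseteq\cB(H)$ with $\dim H<\infty$. We first note that $\id\lecp C_1\E$ for some $C_1$. Since $\cM$ is a finite dimensional Hilbert $\cN$-module, there are $b_l\in\cM$ with $a=\sum_l b_l\E(b_l^*a)$ for all $a$. If $\sum_{i,k}\langle h_i,\E(a_i^*a_k)h_k\rangle=0$, then $\sum_i\E(b_l^*a_i)h_i=0$ for every $l$ by the Cauchy--Schwarz inequality, and so $\norm{\sum_i a_ih_i}^2=0$. As $\cM\otimes H$ is finite dimensional, the latter quadratic form is dominated by a multiple of the former, which is the claim.

Let $\E_\cM:\cB(H)\to\cM$ be the trace preserving conditional expectation. Diagonalizing the Choi matrix, we write $f(\E_\cM(a))=\sum_k\lambda_kA_k^*aA_k$. Here the $A_k$ are orthonormal in the Hilbert--Schmidt norm, the $\lambda_k$ are real and nonzero, and $\sum|\lambda_k|\le C_2\norm f$ with $C_2$ depending only on $\dim H$. The hypothesis on $f$ gives
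\[
\sum_k\lambda_kA_k^*a\,(nA_k-A_k\alpha(n))=0\qquad(a\in\cB(H),\ n\in\cN).
\]
By linear independence, $nA_k=A_k\alpha(n)$. So the contraction $A_k^*A_k$ commutes with $\cN$, and as maps on $\cM$,
\[
A_k^*(\cdot)A_k\lecp C_1A_k^*\E(\cdot)A_k=C_1A_k^*A_k\,\alpha\E\lecp C_1\alpha\E .
\]
Take $C=C_1C_2$.
\end{proof}

\section{Orthogonal flows}\label{sec:flows}

Throughout this section $\varphi$ is a Markov semigroup over $\cS$ on $\cM\subseteq\cB(H)$, and $u,w,x,y,z$ denote elements of $\cS$.

\begin{definition}
An \emph{orthogonal flow} for $\varphi$ on a Hilbert space $K$ consists of mutually orthogonal projections $\{P_u\}_{u\in\cS}$ and normal $*$-homomorphisms $j_y:\cM\to\cB(K)$, $y\in\cS$, such that, with $p_y=\sum_{u\le y}P_u$,
\begin{enumerate}
\item[(F1)] $j_y(1)=p_y$;
\item[(F2)] $p_xj_y(a)p_x=j_x(\varphi_{x,y}(a))$ whenever $x\le y$;
\item[(F3)] $P_uj_y(a)P_w=0$ whenever $u$ and $w$ are incomparable.
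\end{enumerate}
\end{definition}

Over $\N$, condition (F3) is empty, and these are the weak Markov flows of Bhat and Parthasarathy \cite{BhatPartha}. For comparable $u,w\le y$, condition (F2) gives
\begin{equation}\label{eq:block}
P_uj_y(a)P_w=P_uj_z(\varphi_{z,y}(a))P_w,\qquad z=\max(u,w).
\end{equation}
Thus the blocks of $j_y$ with $u,w<y$ are all dictated by the earlier representations.

\subsection{Existence}

\begin{prop}\label{prop:exist}
If the generators of $\varphi$ are $\eps$-mixing with $\eps\le1/(3\sqrt d)$, then $\varphi$ has an orthogonal flow with $j_e$ faithful.
\end{prop}

\begin{proof}
By induction on $|y|$ we construct Hilbert spaces $D_y$ and unital normal representations $j_y$ on $\bigoplus_{u\le y}D_u$ which satisfy (F2) and (F3), where $P_u$ is the projection onto $D_u$. The flow will act on $K=\bigoplus_uD_u$, each $j_y(a)$ being extended by zero. We start with $D_e=H$ and $j_e(a)=a$.

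Let $y\ne e$, and suppose the construction has been made for all shorter words. Put $K'=\bigoplus_{u<y}D_u$. Define a unital normal map $R:\cM\to\cB(K')$ by letting $P_uR(a)P_w$ be the right hand side of \eqref{eq:block} if $u,w$ are comparable, and $0$ otherwise. Comparing blocks, and using (F3) and \eqref{eq:block} for $j_x$, we get
\begin{equation}\label{eq:R}
p_xR(a)p_x=j_x(\varphi_{x,y}(a))\qquad(x<y).
\end{equation}
It suffices to show that $R$ is completely positive. Its minimal Stinespring representation, acting on a space $K'\oplus D_y$, can then be taken as $j_y$.

We first look at $R$ on $\cN$. For $u\le z<y$, the compression of $j_z|_\cN$ by $p_u$ is $j_u\circ\varphi_{u,z}|_\cN$, which is multiplicative. Hence $j_z(\cN)$ commutes with every such $p_u$, and so with every such $P_u$. It follows that
\[
R(n)=\sum_{u<y}P_uj_u(\varphi_{u,y}(n))\qquad(n\in\cN).
\]
Thus $R|_\cN$ is a $*$-representation commuting with all the $P_u$, and $R\E$ is completely positive. For $z<y$ put $\psi_z=j_z\circ(\varphi_{z,y}-\varphi_{z,y}\E)$. Grouping the blocks of $R$ by the value of $\max(u,w)$, we find
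\begin{equation}\label{eq:hooks}
R(a)=R(\E a)+\sum_{z<y}\bigl(P_z\psi_z(a)p_z+(p_z-P_z)\psi_z(a)P_z\bigr).
\end{equation}

A linear map $\psi:\cM\to\cB(K')$ defines a sesquilinear form on the algebraic tensor product $\cM\odot K'$ by
\[
[a\otimes h,b\otimes g]_\psi=\langle h,\psi(a^*b)g\rangle,
\]
and $\psi$ is completely positive exactly when this form is positive. Put $\norm\xi^2=[\xi,\xi]_{R\E}$, and let the $P_u$ act on the second tensor factor. Since they commute with $R(\cN)$, we have $\sum_{u<y}\norm{P_u\xi}^2=\norm\xi^2$.

By \eqref{eq:R}, $j_z(\varphi_{z,y}\E a)=p_zR(\E a)p_z$. Lemma \ref{lem:decay} therefore gives
\[
|[\xi,\xi]_{\psi_z}|\le\eps^{|y|-|z|}\norm{p_z\xi}^2\le\eps^{|y|-|z|}\norm{\xi}^2 .
\]
The form of $\psi_z$ is Hermitian, so $|[\xi,\zeta]_{\psi_z}|\le\eps^{|y|-|z|}\norm\xi\norm\zeta$ for all $\xi,\zeta$. Now \eqref{eq:hooks} and the Cauchy--Schwarz inequality yield
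\[
[\xi,\xi]_R\ge\norm\xi^2-2\sum_{z<y}\eps^{|y|-|z|}\norm{P_z\xi}\,\norm\xi
\ge\Bigl(1-2\Bigl(\sum_{z<y}\eps^{2(|y|-|z|)}\Bigr)^{1/2}\Bigr)\norm\xi^2 .
\]
By Lemma \ref{lem:count}, the inner sum is at most $(1-\eps^2)^{-d}-1\le(1-d\eps^2)^{-1}-1\le1/8$. Hence $[\xi,\xi]_R\ge0$.
\end{proof}

\subsection{From flows to dilations}

The next two lemmas hold for every orthogonal flow.

\begin{lemma}\label{lem:shift}
If $\{j_y\}$ is an orthogonal flow and $x\in\cS$, then $\{j_{xy}\}_{y\in\cS}$ is also an orthogonal flow, with the projections $P'_y=\sum_{u:\,u\vee x=xy}P_u$.
\end{lemma}

\begin{proof}
We have $u\le xy$ if and only if $u\vee x=xy'$ for some $y'\le y$. Hence $\sum_{y'\le y}P'_{y'}=p_{xy}$, which gives (F1) and (F2). Suppose that $u\vee x=xy$ and $w\vee x=xz$. If $u\le w$, then $y\le z$. So if $y,z$ are incomparable then $u,w$ are incomparable, and (F3) follows.
\end{proof}

Let $\cR\subseteq\cB(K)$ be the von Neumann algebra generated by the identity and the ranges of the $j_y$. Let $Q_y$ be the projection onto
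\[
p_yK\ominus\overline{\operatorname{span}}\;j_y(\cM)(p_y-P_y)K .
\]
Then $Q_y$ belongs to $\cR$ and commutes with $j_y(\cM)$. Moreover $Q_y\le P_y$ and $Q_e=p_e$.

\begin{lemma}\label{lem:corner}
We have $Q_y\cR Q_y=j_y(\cM)Q_y$ for every $y$. In particular, $p_e\cR p_e=j_e(\cM)$. If $\cM=\cB(H)$, then $\cR$ is atomic, that is, a direct sum of type I factors.
\end{lemma}

\begin{proof}
For comparable $u,w$ write $(u,a,w)=P_uj_{\max(u,w)}(a)P_w$. By (F3) and \eqref{eq:block}, every block $P_uj_z(a)P_w$ is zero or has the form $(u,b,w)$. So the $*$-algebra generated by the flow is spanned by the products
\begin{equation}\label{eq:walk}
(u_0,a_1,u_1)(u_1,a_2,u_2)\cdots(u_{k-1},a_k,u_k),\qquad k\ge1 .
\end{equation}
Call an index $0<i<k$ a \emph{peak} if $u_{i-1}\le u_i$ and $u_{i+1}\le u_i$. At a peak put $u=u_i$. Since $P_u=p_u-\sum_{w<u}P_w$, the product of the two factors meeting at $u_i$ equals
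\[
P_{u_{i-1}}j_u(a_ia_{i+1})P_{u_{i+1}}-\sum_{w<u}P_{u_{i-1}}j_u(a_i)P_w\,j_u(a_{i+1})P_{u_{i+1}} .
\]
This expresses \eqref{eq:walk} through products of the same form with a smaller value of $\sum_i(1+|u_i|)$. Hence the products without peaks already span the $*$-algebra.

Let $A$ be a product without peaks such that $Q_yAQ_y\ne0$. Then $u_0=u_k=y$. Since $Q_yj_y(a)P_u=0$ for $u<y$, we must have $u_1\ge u_0$. If $k\ge2$, the absence of peaks forces $u_0\le u_1<u_2<\dots<u_k$, which is impossible. So $k=1$ and $Q_yAQ_y=j_y(a_1)Q_y$. The algebra $j_y(\cM)Q_y$ is $\sigma$-weakly closed, being the range of a normal homomorphism. The first assertion follows.

Now let $\cM=\cB(H)$. Then $Q_y\cR Q_y$ is zero or a type I factor, so $Q_y$ is a sum of minimal projections of $\cR$. Let $Z$ be the complement of the supremum of all minimal projections of $\cR$. It is central, and $ZQ_y=0$ for all $y$. If $Zp_u=0$ for all $u<y$, then $Z$ vanishes on $j_y(\cM)(p_y-P_y)K$, and hence $Zp_y=0$. By induction, $Zp_y=0$ for all $y$. Thus $Z\cR=\C Z$. As $Z$ is not a minimal projection, $Z=0$.
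\end{proof}

\begin{theorem}\label{thm:flow}
If $\varphi$ has an orthogonal flow with $j_e$ faithful, then it has an E$_0$-dilation $(p,\cR,\theta)$. If $\cM=\cB(H)$, then $\cR$ can be taken to be atomic.
\end{theorem}

\begin{proof}
Put $J_y(a)=(j_{xy}(a))_{x\in\cS}\in\ell^\infty(\cS,\cB(K))$. By Lemma \ref{lem:shift}, $\{J_y\}$ is a direct sum of orthogonal flows, and so is an orthogonal flow itself. Let $\cR$ be the unital von Neumann algebra it generates, and let $p=J_e(1)$. The map $J_e$ is faithful, and we use it to identify $\cM$ with $J_e(\cM)$. By Lemma \ref{lem:corner}, $p\cR p=\cM$, and $\cR$ is atomic if $\cM=\cB(H)$.

The formula $\theta_s(A)_x=A_{xs}$ defines a semigroup of unital normal $*$-endomorphisms of $\ell^\infty(\cS,\cB(K))$. Since $\theta_s(J_y(a))=J_{sy}(a)$, it leaves $\cR$ invariant. By (F2), $p\theta_s(J_e(a))p=J_e(\varphi_s(a))$, and Remark \ref{rem:markov} completes the proof.
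\end{proof}

\section{Embedding in a product system}\label{sec:embedding}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:factor}
Let $\varphi$ be a Markov semigroup over $\cS$ on $\cB(H)$ which has an E$_0$-dilation on an atomic von Neumann algebra. Then $\varphi$ is carried by a product system, and it has an E$_0$-dilation on $\cB(K)$ for some Hilbert space $K\supseteq H$.
\end{theorem}

Let $(p,\cR,\theta)$ be the given dilation. Write $\cR=\bigoplus_{\lambda\in\Lambda}\cB(K_\lambda)$, and let $\pi_\lambda$ be the representation of $\cR$ on $K_\lambda$. The intertwiner space
\[
Y_s(\lambda,\mu)=\{T\in\cB(K_\mu,K_\lambda):\ \pi_\lambda(\theta_s(a))T=T\pi_\mu(a)\text{ for all }a\in\cR\}
\]
is a Hilbert space, with $T^*T'=\langle T,T'\rangle I$. Every unital normal representation of $\cR$ is a direct sum of copies of the $\pi_\mu$. Hence evaluation and composition give unitaries
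\begin{equation}\label{eq:labels}
\bigoplus_\nu Y_s(\lambda,\nu)\otimes K_\nu\cong K_\lambda,\qquad
\bigoplus_\nu Y_s(\lambda,\nu)\otimes Y_t(\nu,\mu)\cong Y_{st}(\lambda,\mu),
\end{equation}
and these are associative. If $\Lambda$ were a singleton, we would have a product system. The difficulty is that two factors can be multiplied only when their labels match. We get around it by allowing any number of factors, in any position in $\Gamma$, to exist side by side.

Adjoin to $\Gamma$ a largest element $\infty$. A \emph{site} is either a pair $(u,\lambda)\in\Gamma\times\Lambda$, said to lie over $u$, or the symbol $\infty$, which lies over itself. A \emph{segment} $\sigma$ from $u$ to $w$, where $u<w$, is a pair consisting of an initial site over $u$ and a final site over $w$. We put
\[
Y_\sigma=Y_{u^{-1}w}(\lambda,\mu)\ \text{ if }\sigma=((u,\lambda),(w,\mu)),\qquad
Y_\sigma=K_\lambda\ \text{ if }\sigma=((u,\lambda),\infty).
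\]
The segment \emph{crosses} $y$ if $u<y<w$. In that case each site $(y,\nu)$ divides $\sigma$ into two halves $\sigma'_\nu$ and $\sigma''_\nu$, and \eqref{eq:labels} says that
\begin{equation}\label{eq:split}
Y_\sigma=\bigoplus_\nu Y_{\sigma'_\nu}\otimes Y_{\sigma''_\nu}.
\end{equation}

For $x<z$ in $\Gamma\cup\{\infty\}$, let $\Sigma(x,z)$ be the set of all segments from $u$ to $w$ for which
\[
u<z,\qquad u\not<x,\qquad z\not<w .
\]
Fix a separable infinite dimensional Hilbert space $D$ and a unit vector $\delta\in D$. Define $F_{x,z}$ to be the symmetric Fock space over
\[
\bigoplus_{\sigma\in\Sigma(x,z)}D\otimes Y_\sigma\otimes D .
\]
A segment $\sigma$ from $x$ to $z$ belongs to $\Sigma(x,z)$. For $\eta\in Y_\sigma$ we let $\iota(\eta)\in F_{x,z}$ be the one-particle vector $\delta\otimes\eta\otimes\delta$. Left translation by $g\in\Gamma$, with $g\infty=\infty$, identifies $F_{x,z}$ with $F_{gx,gz}$.

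\begin{lemma}\label{lem:cut}
For $x<y<z$ there are unitaries $\Delta_{x,y,z}:F_{x,z}\to F_{x,y}\otimes F_{y,z}$ which commute with left translations and have the following properties.
\begin{enumerate}
\item If $x<y<y'<z$, then $(I\otimes\Delta_{y,y',z})\Delta_{x,y,z}=(\Delta_{x,y,y'}\otimes I)\Delta_{x,y',z}$.
\item If $\sigma$ goes from $x$ to $z$, and $\eta'\otimes\eta''$ lies in one of the summands in \eqref{eq:split}, then $\Delta_{x,y,z}\,\iota(\eta'\otimes\eta'')=\iota(\eta')\otimes\iota(\eta'')$.
\end{enumerate}
\end{lemma}

The lemma is proved in the appendix.

\begin{proof}[Proof of Theorem \ref{thm:factor}]
Put $F_e=\C$, $F_s=F_{e,s}$ for $s\neq e$, and $K=F_{e,\infty}$. After translation, the maps $\Delta_{e,s,st}^*$ are unitaries $F_s\otimes F_t\to F_{st}$, and the maps $\Delta_s:=\Delta_{e,s,\infty}$ are unitaries $K\to F_s\otimes K$. Put $\Delta_e=I$. By Lemma \ref{lem:cut}(1), $F$ is a product system and $\Delta_{st}=(I\otimes\Delta_t)\Delta_s$. Hence
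\[
\alpha_s(a)=\Delta_s^*(I\otimes a)\Delta_s
\]
defines a semigroup of unital normal $*$-endomorphisms of $\cB(K)$.

Since $p\cR p=\cB(H)$ is a factor, $p$ lies in a single summand of $\cR$, say $\cB(K_0)$, and we may take $H=pK_0$. We regard $H$ as a subspace of $K$ by means of $\iota$, using the segment $((e,0),\infty)$.

Let $s\ne e$, $h\in H$ and $T\in Y_s(0,\mu)$. Since $\theta_s(p)\ge p$, we have $T^*h=\pi_\mu(p)T^*h$. So $T^*h=0$ if $\mu\ne0$, and $T^*h\in H$ if $\mu=0$. Let $\{T_k\}$ be an orthonormal basis of $Y_s(0,0)$. Under \eqref{eq:labels}, the vector $h$ corresponds to $\sum_kT_k\otimes T_k^*h$. By Lemma \ref{lem:cut}(2),
\[
\Delta_sh=\sum_k\iota(T_k)\otimes T_k^*h\ \in\ F_s\otimes H .
\]
Let $W_s:H\to F_s\otimes H$ be the restriction of $\Delta_s$. For $b\in\cB(H)$ we get
\[
W_s^*(I\otimes b)W_s=\sum_kpT_kbT_k^*p=p\theta_s(b)p=\varphi_s(b).
\]
Thus \eqref{eq:carry} holds. Finally, for $a\in\cB(K)$ the compression of $\alpha_s(a)$ to $H$ equals $W_s^*(I\otimes P_HaP_H)W_s=\varphi_s(P_HaP_H)$.
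\end{proof}

\section{Dilations of CP-maps commuting according to a graph}\label{sec:main}

\subsection{The mixing threshold}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) follows from Proposition \ref{prop:exist} and Theorem \ref{thm:flow}. Part (2) then follows from Theorem \ref{thm:factor}.

For (3) we use an example of Parrott's type, with the Jordan--Wigner signs on the cube, which also appear in \cite{Huang}. Note that $d\ge5$. It suffices to treat the complete graph on $d$ vertices. Indeed, for a general $G$ we can place the example on a largest clique, and assign the map $\E$ to all other vertices.

Let $\cM$ be the algebra of functions on $\mathbb Z_2^d\times\{\pm1\}$, let $\cN$ consist of the functions of the first coordinate, and let $\tau\in\cM$ be the second coordinate. Every element of $\cM$ has the form $f+g\tau$ with $f,g\in\cN$. Put $\E(f+g\tau)=f$. Let $c_i(x)=(-1)^{x_1+\dots+x_{i-1}}$ if $x\in\mathbb Z_2^d$ has an even number of ones, and $c_i(x)=0$ otherwise. Define
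\[
\varphi_i(f+g\tau)=f(\cdot+e_i)+\eps\,c_i\,g(\cdot+e_i)\,\tau .
\]
This is the stochastic matrix which moves $(x,\tau)$ to $(x+e_i,\tau')$ with probability $\frac12(1+\eps c_i(x)\tau\tau')$. For $\varphi_i\E$ the probability is $\frac12$, so the tuple is $\eps$-mixing. Since $c_i(x)c_k(x+e_i)=0$, we have $\varphi_i\varphi_k(f+g\tau)=f(\cdot+e_i+e_k)$, so the maps commute.

Suppose that $(p,\cR,\theta)$ is an E-dilation, with $\cR$ acting on a Hilbert space. Choose a unit vector $h$ in the range of the minimal projection of $\cM$ at the point $(0,1)$. For $y\in\{0,1\}^d\subseteq\N^d$ put $h_y=\theta_y(\tau)h$. By \eqref{eq:dil} these are unit vectors, and if $y_i=0$ then
\[
\langle h_y,h_{y+e_i}\rangle=\langle h,\varphi_y(\tau\varphi_i(\tau))h\rangle=\eps c_i(y).
\]
Let $A$ be the matrix, with rows indexed by the odd vertices of the cube and columns by the even ones, whose nonzero entries are $A_{y+e_i,y}=c_i(y)$ for $y_i=0$. It represents exterior multiplication by $e_1+\dots+e_d$ on the even part of $\bigwedge\C^d$, so $\norm A\le\sqrt d$. It has $d\,2^{d-2}$ nonzero entries. Therefore
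\begin{equation}\label{eq:cube}
\eps\,d\,2^{d-2}=\sum_{y',y}A_{y',y}\langle h_{y},h_{y'}\rangle\le\sqrt d\;2^{d-1},
\end{equation}
that is, $\eps\le2/\sqrt d$.
\end{proof}

\subsection{Finite dimensional algebras}

\begin{theorem}\label{thm:late}
Let $\varphi$ be a Markov semigroup over $\N^m$ on a finite dimensional algebra $\cM$, with a faithful invariant state. For every $d$ there is $n_0$ such that, whenever all coordinates of $s_1,\dots,s_d\in\N^m$ are at least $n_0$, the maps $\varphi_{s_1},\dots,\varphi_{s_d}$ have a commuting E$_0$-dilation. If $\cM$ is a full matrix algebra, the dilation can be chosen to act on some $\cB(K)$.
\end{theorem}

\begin{proof}
The map $\psi=\varphi_{(1,\dots,1)}$ is power bounded. Let $\E$ be its spectral projection for the eigenvalues of modulus one. Then $\psi^n(\id-\E)\to0$, and $\psi^{n_k}\to\E$ for some sequence $n_k\to\infty$. So $\E$ is a unital completely positive idempotent which commutes with every $\varphi_s$ and preserves a faithful state. The fixed points of such a map form a subalgebra $\cN$, and $\E$ is a faithful conditional expectation onto it.

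Fix $s$. For large $k$ we can write $\psi^{n_k}=\varphi_s\varphi_{t_k}$, and a limit point of $\varphi_{t_k}|_\cN$ is a unital completely positive inverse of $\varphi_s|_\cN$. Hence $\varphi_s|_\cN$ is an automorphism, and $\cN$ lies in the multiplicative domain of $\varphi_s$. Lemma \ref{lem:dominate} therefore applies to $f=\varphi_s(\id-\E)$ and $\alpha=\varphi_s|_\cN$. If all coordinates of $s$ are at least $n_0$, then $\norm f\le\norm{\psi^{n_0}(\id-\E)}$. So for large $n_0$ the tuple is $1/(3\sqrt d)$-mixing, and Theorem \ref{thm:main} applies.
\end{proof}

For $m\ge2$ we may take the $s_i$ to be the rows of a high power of a positive integer matrix of determinant one. Thus every semigroup as in the theorem has a dilation over a cofinal submonoid which is isomorphic to $\N^m$ and generates $\mathbb Z^m$.

A CP-map $\varphi$ on $M_n(\C)$ is \emph{primitive} if some power of it sends every nonzero positive matrix to a positive definite one. By the Perron--Frobenius theorem \cite{EvansHK}, its spectral radius $r$ is then positive, and $r^{-k}\varphi^k\to\omega(\cdot)g$, where $\omega$ is a faithful state, $g$ is positive definite and $\omega(g)=1$.

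\begin{theorem}\label{thm:primitive}
Let $\{\varphi_v\}$ be primitive CP-maps on $M_n(\C)$, not necessarily unital, which commute according to a connected graph $G$. There is $k_0$ such that, whenever all $k_v\ge k_0$, the tuple $\{\varphi_v^{k_v}\}$ has an E-dilation on some $\cB(K)$ commuting according to $G$.
\end{theorem}

\begin{proof}
For adjacent vertices the limits $\omega_v(\cdot)g_v$ commute and have a nonzero product, so they are equal. Hence $\omega$ and $g$ do not depend on $v$. The maps
\[
\psi_v(a)=r_v^{-1}g^{-1/2}\varphi_v(g^{1/2}ag^{1/2})g^{-1/2}
\]
are unital and commute according to $G$, and their powers all converge to $\E=\omega(g^{1/2}\cdot g^{1/2})1$. Let $\Phi$, $\Psi$ and $\rho$ be the semigroups over $\cS$ generated by $\varphi_v^{k_v}$, $\psi_v^{k_v}$ and $r_v^{k_v}$. By Lemma \ref{lem:dominate} and the proof of Theorem \ref{thm:main}(2), if $k_0$ is large then $\Psi$ has a dilation $\alpha$ on a type I factor, and is carried by a product system $F$ with operators $W_s$.

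Suppose first that $r_v=1$ for some $v$. Then $\omega(1-\varphi_v(1))=0$, so $\varphi_v$ is unital and $g=1$. Thus $\Phi_s=\rho_s\Psi_s$ with $0<\rho_s\le1$. Taking tensor products of shifts and identities, we find commuting isometries $V_v$ and a unit vector $\ell$ with $V_v^*\ell=\rho_v^{1/2}\ell$ for all $v$. The endomorphisms $\alpha_v\otimes\operatorname{Ad}V_v$, with the projection onto $\C^n\otimes\ell$, dilate $\Phi$.

Suppose now that all $r_v<1$. We use a Poisson kernel, as in \cite{Popescu}. The operators $W'_s=\rho_s^{1/2}(I\otimes g^{-1/2})W_sg^{1/2}$ satisfy \eqref{eq:carry} for $\Phi$. For large $k_0$ we have $\sum_v\norm{\Phi_v}\le1/3$, and so $\sum_{s\ne e}\norm{\Phi_s}\le1/2$. Then $b=(\sum_s\Phi_s)^{-1}(1)$ is self-adjoint with $\norm{b-1}\le1$, so $b\ge0$. Hence
\[
V:\C^n\to K:=\bigoplus_{t\in\cS}F_t\otimes\C^n,\qquad Vh=\bigl((I\otimes b^{1/2})W'_th\bigr)_t
\]
is an isometry. Multiplication in $F$ defines isometries $L_s:F_s\otimes K\to K$, and $L_s^*V=(I\otimes V)W'_s$. The endomorphisms $\beta_s(a)=L_s(I\otimes a)L_s^*$ form a semigroup, and $V^*\beta_s(a)V=\Phi_s(V^*aV)$.
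\end{proof}

To pass to continuous time we make a Poisson time change. It is a counterpart of the exponentiation of product systems in \cite{ShalitSkeide}.

\begin{theorem}\label{thm:continuous}
Let $\mathcal L_1,\dots,\mathcal L_d$ be commuting generators of continuous Markov semigroups on a finite dimensional algebra $\cM$, with a common faithful invariant state $\omega$. Let $\E=\omega(\cdot)1$. For all large $\gamma$, the Markov semigroup
\[
\exp\Bigl(\sum_it_i\bigl(\mathcal L_i+\gamma(\E-\id)\bigr)\Bigr),\qquad t\in\mathbb R_+^d,
\]
has an E$_0$-dilation over $\mathbb R_+^d$ which is pointwise $\sigma$-weakly continuous. If $\cM$ is a full matrix algebra, the dilation can be chosen to act on some $\cB(K)$.
\end{theorem}

\begin{proof}
We have $\E\mathcal L_i=\mathcal L_i\E=0$. So the maps $\varphi_i=\E+\mathcal L_i/\gamma$ commute, and by Lemma \ref{lem:dominate} they form a $1/(3\sqrt d)$-mixing tuple of unital CP-maps when $\gamma$ is large. Let $(p,\cR,\theta)$ be the dilation given by Theorem \ref{thm:main}.

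Let $L$ be the $L^2$ space of $d$ independent Poisson processes of rate $\gamma$, and let $q$ be the projection onto the constants. Splitting the $i$th process at time $t_i$, for each $i$, gives a factorization $L\cong L_t\otimes L$. The maps $\kappa_t(b)=I\otimes b$ form a continuous semigroup of unital endomorphisms of $\cB(L)$, namely a tensor product of CCR flows \cite{Arveson}. For $n\in\N^d$, let $\chi_t(n)$ be multiplication by the indicator of the event that, for each $i$, the $i$th process has $n_i$ points in $[0,t_i]$. These projections add up to $I$, commute with the range of $\kappa_t$, and satisfy $\chi_{s+t}(k)=\sum_{m+n=k}\chi_s(m)\kappa_s(\chi_t(n))$. Therefore
\[
\beta_t(A)=\sum_{n\in\N^d}(1\otimes\chi_t(n))\,(\theta_n\otimes\kappa_t)(A)
\]
defines a semigroup of unital normal endomorphisms of $\cR\mathbin{\bar\otimes}\cB(L)$. It is continuous, because $\chi_t(n)$ is strongly continuous in $t$ and the series converges weakly, locally uniformly in $t$. For $a\in\cM$,
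\[
(p\otimes q)\beta_t(a\otimes q)(p\otimes q)=\sum_n\prod_i\frac{e^{-\gamma t_i}(\gamma t_i)^{n_i}}{n_i!}\;\varphi_n(a)\otimes q=e^{\sum_it_i\gamma(\varphi_i-\id)}(a)\otimes q .
\]
Since $\gamma(\varphi_i-\id)=\mathcal L_i+\gamma(\E-\id)$, Remark \ref{rem:markov} completes the proof.
\end{proof}

\subsection{Counterexamples}

Passing to powers in Theorem \ref{thm:primitive} is necessary. Take the example in the proof of Theorem \ref{thm:main}(3) with $d=5$ and $\eps=1$. Its matrices are doubly stochastic, so they still commute after we mix in a small multiple of the averaging matrix. Composing with the expectation onto the diagonal turns them into commuting primitive maps on $M_{64}(\C)$. The inner products in \eqref{eq:cube} change only slightly, so there is still no dilation.

The next result shows that primitivity cannot be dropped from Theorem \ref{thm:primitive}. It also shows that in Theorem \ref{thm:late} we need both the faithful state and the assumption that \emph{all} coordinates are large. The obstruction is a closure condition of the kind familiar from the geometry of webs.

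\begin{prop}\label{prop:latin}
\mbox{}
\begin{enumerate}
\item There are three commuting, symmetric, idempotent stochastic matrices of size $25$ with no commuting E-dilation.
\item There is a semigroup of stochastic matrices over $\N^3$ for which the conclusion of Theorem \ref{thm:late} fails with $d=3$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\varphi$ be any semigroup over $\N^3$ of stochastic matrices on a finite set $X$, and suppose that it has an E-dilation $\theta$. Fix $o,w\in X$ and a unit vector $h$ in the range of the indicator function $1_o$. Write $\mathbf 1=(1,1,1)\in\N^3$. For $u\in\{0,1\}^3$ and $x\in X$ put $\eta(u,x)=\theta_{\mathbf 1}(1_w)\theta_u(1_x)h$. The projections $\theta_u(p)$ increase with $u$, so repeated use of \eqref{eq:dil} gives
\begin{equation}\label{eq:bridge}
\langle\eta(u,x),\eta(u',x')\rangle=\varphi_u(o,x)\,\varphi_{u'-u}(x,x')\,\varphi_{\mathbf 1-u'}(x',w)\qquad(u\le u').
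\end{equation}

(1) Let $Q$ be a nonassociative loop of order $5$, that is, a set with a nonassociative multiplication which has a unit $1$ and whose table is a Latin square. Let $X=\{(a,b,ab):a,b\in Q\}$. Put $\varphi_i(x,x')=1/5$ if $x_i=x'_i$, and $0$ otherwise. Any values of two coordinates determine a unique point of $X$. So all entries of $\varphi_i\varphi_j$ equal $1/25$ when $i\ne j$, and the matrices commute.

Suppose there is a dilation. Fix $a,b,c\in Q$, and take $o=(1,1,1)\in X$ and $w=(a,b,ab)$. Suppose that $\{i,j,k\}=\{1,2,3\}$, $x_i=1$, $x_j=x'_j$ and $x'_k=w_k$. By \eqref{eq:bridge}, the squared norms and the inner product of $\eta(e_i,x)$ and $\eta(e_i+e_j,x')$ all equal $5^{-3}$, so these two vectors coincide. Define $c',t\in Q$ by $c'c=1$ and $(ac)t=ab$. The observation just made applies to each two consecutive columns of the table
{\small
\[
\begin{array}{c|ccccccc}
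u&e_1&e_1+e_2&e_2&e_2+e_3&e_3&e_1+e_3&e_1\\ \hline
x&(1,t,t)&(ac,t,ab)&(ac,1,ac)&(a,c,ac)&(c',c,1)&(c',b,c'b)&(1,c'b,c'b)
\end{array}
\]}
Thus the first and last columns give the same nonzero vector. By \eqref{eq:bridge} with $u=u'$, this forces $t=c'b$. Hence $(ac)(c'b)=ab$ for all $a,b,c$. Taking $a=1$ shows that left multiplications by $c$ and by $c'$ are mutually inverse. Taking $b=cy$ then gives $(ac)y=a(cy)$ for all $a,c,y$, a contradiction.

(2) Keep $\varphi_i$ from (1), and fix $a,b,c$ with $t\ne c'b$. Let $J_i$ be the matrix on $\{0,1\}^3$ with $J_i(u,u')=1$ if $u'=u+e_i$, and $0$ otherwise. The matrices $\psi_i=\frac12(I+\varphi_i\otimes J_i)$ are substochastic and commute. Adding one absorbing state makes them commuting stochastic matrices. Away from that state we have $\psi_s=2^{-|s|}\prod_i(I+s_i\,\varphi_i\otimes J_i)$, since $J_i^2=0$.

Let $\varphi'$ be the semigroup generated by the three matrices $\psi_{n^2e_i+n\mathbf 1}$, and put $\gamma_n=n^22^{-n^2-3n}$. For $u\le u'$ in $\{0,1\}^3$, as $n\to\infty$,
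\[
\varphi'_{u'-u}\bigl((x,u),(x',u')\bigr)=(1+o(1))\,\gamma_n^{|u'-u|}\,\varphi_{u'-u}(x,x').
\]
Suppose that $\varphi'$ has a dilation. Apply \eqref{eq:bridge} to it, with the end points $(o,0)$ and $(w,\mathbf 1)$, and consider the seven vectors $\gamma_n^{-3/2}\eta(u,(x,u))$ given by the table. Their squared norms are $5^{-3}+o(1)$, consecutive ones are at distance $o(1)$, and the first is orthogonal to the last. This is impossible for large $n$.
\end{proof}

Two questions are left open. The example in Theorem \ref{thm:main}(3) uses a nontrivial subalgebra $\cN$, and we do not know whether the threshold must decay with $d$ when $\E$ is given by a state. We also do not know whether part (2) of that theorem has an analogue, with product systems of $W^*$-correspondences, for an arbitrary von Neumann algebra.

\appendix
\section{Proof of Lemma \ref{lem:cut}}

The map $\Delta_{x,y,z}$ will be a composition of two unitaries. The first cuts every segment which crosses $y$, and records which halves belong together. The second absorbs this record into the copies of $D$ at the ends of the segments. We begin with the fact that makes the second step possible.

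For finite sets $A$ and $B$ put
\[
J_0(A,B)=D^{\otimes A}\otimes D^{\otimes B},\qquad
J(A,B)=\bigoplus_m J_0(A\setminus\operatorname{dom}m,\ B\setminus\operatorname{ran}m),
\]
where $m$ runs over the bijections from a subset of $A$ onto a subset of $B$. We call these \emph{matchings}. An empty tensor product is $\C$.

\begin{lemma}\label{lem:hotel}
There are unitaries $U_{A,B}:J(A,B)\to J_0(A,B)$ which commute with the maps induced by bijections $A\to A'$ and $B\to B'$. They can be chosen so that $U_{\emptyset,\emptyset}=1$ and so that, when $A$ and $B$ are singletons, the vector $1$ in the summand $\C$ of the nonempty matching is sent to $\delta\otimes\delta$.
\end{lemma}

\begin{proof}
It is enough to find, for one pair of sets of each pair of sizes, a unitary which is equivariant for the finite group $\operatorname{Sym}(A)\times\operatorname{Sym}(B)$. Suppose that $A$ and $B$ are not both empty. The tensors of distinct basis vectors of $D$ span infinitely many copies of the regular representation inside $J_0(A,B)$. The space $J(A,B)$ is separable and contains $J_0(A,B)$. So every irreducible representation has countably infinite multiplicity in both spaces, and they are equivalent. For singletons the group is trivial, and we may prescribe the image of one unit vector.
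\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cut}]
We first record three properties of the sets $\Sigma$. Let $x<y<z$.
\begin{enumerate}
\item[(a)] The segments in $\Sigma(x,z)$ which do not cross $y$ form the disjoint union of $\Sigma(x,y)$ and $\Sigma(y,z)$.
\item[(b)] A segment crossing $y$ is in $\Sigma(x,z)$ if and only if both its halves are. If $y'\ne y$ is comparable with $y$, the segment crosses $y'$ if and only if one of its halves does.
\item[(c)] If $y<y'<z$, no segment in $\Sigma(x,y)$ crosses $y'$ or has an end over $y'$, and no segment in $\Sigma(y',z)$ crosses $y$ or has an end over $y$.
\end{enumerate}
Consider a segment from $u$ to $w$. For (a), if $u<y$, then both ``in $\Sigma(x,z)$ and not crossing $y$'' and ``in $\Sigma(x,y)$'' mean that $u\not<x$ and $y\not<w$. If $u\not<y$, then both ``in $\Sigma(x,z)$'' and ``in $\Sigma(y,z)$'' mean that $u<z$ and $z\not<w$. In (b), membership on either side means that $u\not<x$ and $z\not<w$, and the second assertion is clear. For (c), in the first case we would have $w\ge y'>y$, and in the second $u\le y<y'$.

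\smallskip
\emph{Configurations.} Fix $x<z$. Let $T$ be a finite chain strictly between $x$ and $z$. A \emph{$T$-configuration} is a finite family $c=(\sigma_i)_{i\in I}$ of segments in $\Sigma(x,z)$, none of which crosses a point of $T$. An isomorphism of configurations is a bijection of the index sets which preserves the segments. For a site $t$, let $\In_t(c)$ and $\Out_t(c)$ be the sets of indices whose segments end and begin at $t$.

For $T'\subseteq T$ put
\[
V(c)=\bigotimes_{i\in I}Y_{\sigma_i}\ \otimes\bigotimes_{t\text{ over }T'}J(\In_t(c),\Out_t(c))\ \otimes\bigotimes_{\text{other }t}J_0(\In_t(c),\Out_t(c)).
\]
All but finitely many factors are $\C$. An isomorphism $g:c\to c'$ induces a unitary $V(c)\to V(c')$. Let $\cF(T,T')$ be the Hausdorff completion of the algebraic direct sum of the spaces $V(c)$, over all $T$-configurations, for the semi-inner product
\begin{equation}\label{eq:perm}
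\langle\xi,\xi'\rangle=\sum_{g:c\to c'}\langle g\xi,\xi'\rangle_{V(c')}\qquad(\xi\in V(c),\ \xi'\in V(c')).
\end{equation}
When $T'=\emptyset$ there is one copy of $D$ for each end of each segment. So $V(c)=\bigotimes_i(D\otimes Y_{\sigma_i}\otimes D)$, and \eqref{eq:perm} is the usual inner product of symmetric Fock space. The Fock space over a direct sum is the tensor product of the Fock spaces. Hence (a) gives, for $y<y'$,
\begin{gather*}
\cF(\emptyset,\emptyset)=F_{x,z},\qquad\cF(\{y\},\emptyset)=F_{x,y}\otimes F_{y,z},\\
\cF(\{y,y'\},\emptyset)=F_{x,y}\otimes F_{y,y'}\otimes F_{y',z}.
\end{gather*}

\emph{Cutting.} Let $x<y<z$ be such that $y\notin T$ and $T\cup\{y\}$ is a chain. We define
\[
C_y:\cF(T,T')\to\cF(T\cup\{y\},T'\cup\{y\}).
\]
Let $c$ be a $T$-configuration. By \eqref{eq:split}, $V(c)$ is an orthogonal sum of subspaces $V(c,\nu)$, where $\nu$ assigns a label to each index whose segment crosses $y$. Replace each of these segments by its two halves, divided at the site with the assigned label. By (b) we obtain a $(T\cup\{y\})$-configuration $\hat c$. At each site $t$ over $y$, pairing the two halves of each cut segment gives a matching $m_t$ from $\In_t(\hat c)$ to $\Out_t(\hat c)$. The summand of $J(\In_t(\hat c),\Out_t(\hat c))$ indexed by $m_t$ is exactly $J_0(\In_t(c),\Out_t(c))$. At all other sites, the sets $\In_t$ and $\Out_t$ of $c$ and of $\hat c$ are in canonical bijection. So $V(c,\nu)$ is canonically the summand of $V(\hat c)$ indexed by $m=(m_t)$. We let $C_y$ be this identification.

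Take vectors in $V(c,\nu)$ and $V(c',\nu')$. In \eqref{eq:perm}, only the isomorphisms $c\to c'$ which carry $\nu$ to $\nu'$ contribute to their inner product. Only the isomorphisms $\hat c\to\hat c'$ which carry $m$ to $m'$ contribute to the inner product of their images. These two sets of isomorphisms are in bijection, and corresponding terms are equal. Thus $C_y$ is isometric. It is onto, because every pair $(\hat c,m)$ is obtained, up to isomorphism, by cutting the configuration in which the matched segments have been glued together. That is a $T$-configuration by (b).

\smallskip
\emph{Absorbing the matchings.} For $y\in T'$ let $U_y:\cF(T,T')\to\cF(T,T'\setminus\{y\})$ act on each $V(c)$ by the unitaries of Lemma \ref{lem:hotel} at all sites over $y$. This commutes with isomorphisms of configurations, so $U_y$ is a well defined unitary. We put
\[
\Delta_{x,y,z}=U_yC_y:\ \cF(\emptyset,\emptyset)\to\cF(\{y\},\emptyset).
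\]
The construction commutes with left translations, since the same unitaries $U_{A,B}$ are used at all sites.

To verify (2), note that $C_y$ sends $\delta\otimes(\eta'\otimes\eta'')\otimes\delta$ to a vector on a configuration of two segments, matched at a single site over $y$, with the vector $1$ at that site. By Lemma \ref{lem:hotel}, $U_y$ replaces this $1$ by $\delta\otimes\delta$. The result is $\iota(\eta')\otimes\iota(\eta'')$.

\smallskip
\emph{Associativity.} Let $x<y<y'<z$. By (c), the map $U_{y'}C_{y'}$ on $\cF(\{y\},\emptyset)$ is $I\otimes\Delta_{y,y',z}$, and the map $U_yC_y$ on $\cF(\{y'\},\emptyset)$ is $\Delta_{x,y,y'}\otimes I$. So (1) is the identity
\begin{equation}\label{eq:assoc}
U_{y'}C_{y'}U_yC_y=U_yC_yU_{y'}C_{y'} .
\end{equation}
Cutting at $y'$ does not change the sets $\In_t$ and $\Out_t$ at the sites over $y$, and it acts as the identity on the corresponding tensor factors. These are the only factors on which $U_y$ acts. Hence $C_{y'}U_y=U_yC_{y'}$, and likewise $C_yU_{y'}=U_{y'}C_y$. The maps $U_y$ and $U_{y'}$ commute, since they act on different factors. Finally, $C_yC_{y'}$ and $C_{y'}C_y$ produce the same configurations with the same matchings. They could differ only in how they decompose $Y_\sigma$ for a segment which crosses both $y$ and $y'$, and there they agree by the associativity of \eqref{eq:labels}. This proves \eqref{eq:assoc}.
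\end{proof}

\end{document}
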